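\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\el}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\ff}{\mathscr F}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Order topology and completeness]{Order topology and completeness of a pre-Hilbert space: a short proof in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\el)$ be a pre-Hilbert space logic. For $S$ of orthogonal dimension $\aleph_0$, Buhagiar, Chetcuti and Weber proved that three conditions are equivalent: the order topology of $\el$ is Hausdorff, $S$ is complete, and $\el$ carries an order continuous state. We give a short proof, in which both completeness criteria come from one lemma on the intervals contained in an open set. The proof needs no assumption on the dimension, and so it also answers a question of these authors.
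\end{abstract}
\maketitle

\section{Introduction}

The completeness of a pre-Hilbert space can be recognized from its orthogonally closed subspaces. It is equivalent to the orthomodularity of the lattice they form \cite{AmAr}, and to the existence of a $\sigma$-additive state on this lattice \cite{HaPt}. Buhagiar, Chetcuti and Weber \cite[Theorem 16]{BCW} found a topological criterion, valid for a wide class of posets of subspaces: a space of orthogonal dimension $\aleph_0$ is complete exactly when the order topology of the poset is Hausdorff, and exactly when the poset has an order continuous state. They asked whether the Hausdorff property implies completeness in higher dimensions as well \cite[Problem 25.i]{BCW}.\footnote{All statements about \cite{BCW}, including the numbering, refer to its arXiv version.}

This note gives a shorter proof of their theorem, which works in every dimension. From \cite{BCW} we take the plan of showing that an incomplete space lies in the closure of every nonempty open set, by means of an increasing sequence of finite dimensional subspaces. The difference is that we find whole intervals inside the open set. No result of \cite{BCW} is assumed; only textbook facts about linear algebra and Hilbert spaces are used. The two proofs are compared in Section \ref{s:remarks}.

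\subsection{The order topology on a poset}

In a poset $P$ put $[a,b]:=\{x\in P:a\le x\le b\}$. The notation $a_\gamma\uparrow x$ means that the net $(a_\gamma)$ is increasing with supremum $x$, and $b_\gamma\downarrow x$ has the dual meaning. A net $(x_\gamma)$ \emph{o-converges} to $x$ if $x_\gamma\in[a_\gamma,b_\gamma]$ for all $\gamma$, for some nets with $a_\gamma\uparrow x$ and $b_\gamma\downarrow x$. The closed sets of the \emph{order topology} $\tau_o(P)$ are the sets that contain the limits of all their o-convergent nets.

A map between posets is \emph{o-continuous} if it preserves o-convergence. In the real interval $[0,1]$, o-convergence implies ordinary convergence. Hence, under an o-continuous map $P\to[0,1]$, closed sets have $\tau_o(P)$-closed preimages; that is, the map is continuous.

For the order topology in the complete case, see \cite{BCW0} on Hilbert spaces and \cite{ChHaWe} on von Neumann algebras.

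\subsection{Pre-Hilbert spaces}

Throughout, $S\ne\{0\}$ is a real or complex pre-Hilbert space and $H$ is its completion. The inner product is linear in the first variable. Orthogonal complements are always taken in $S$:
\[X^\perp:=\{z\in S:\langle z,x\rangle=0\text{ for all }x\in X\}\qquad(X\subseteq S).\]
A linear subspace $M$ is \emph{orthogonally closed} if $M^{\perp\perp}=M$. The \emph{orthogonal dimension} $\dim S$ is the cardinality of a maximal orthonormal system in $S$. We write $[x]$ for the span of a vector $x$, and $\ff(M)$ for the family of finite dimensional subspaces of a linear subspace $M$, directed by inclusion. If $M$ is complete, in particular if it is finite dimensional, $P_M$ denotes the orthogonal projection of $H$ onto $M$.

\begin{prop}\label{p:hyp}
Let $A\in\ff(S)$, $u\in H\setminus S$ and $D:=\{d\in A^\perp:\langle d,u\rangle=0\}$. Then $D^\perp=A$.
\end{prop}
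\begin{proof}
Clearly $A\subseteq D^\perp$. Let $z\in D^\perp$ and let $a_1,\dots,a_k$ span $A$. On $S$, the functional $\langle\cdot,z\rangle$ vanishes on the common kernel $D$ of $\langle\cdot,a_1\rangle,\dots,\langle\cdot,a_k\rangle,\langle\cdot,u\rangle$, so it is a linear combination of them. As $S$ is dense in $H$, this gives $z=a+\lambda u$ with $a\in A$ and $\lambda$ a scalar. Since $z-a\in S$ and $u\notin S$, we have $\lambda=0$.
\end{proof}

\section{Pre-Hilbert space logics}

\begin{defn}[\cite{BCW}]
Let $\el$ be a set of orthogonally closed subspaces of $S$, ordered by inclusion. The pair $(S,\el)$ is a \emph{pre-Hilbert space logic} if $\el$ contains $\{0\}$, and contains $M^\perp$ and $M+[x]$ whenever $M\in\el$ and $x\in S$.
\end{defn}

Thus $\el$ contains $S$, every finite dimensional subspace, and $E^\perp$ for every finite set $E\subseteq S$. For $M\in\el$ and a nonempty family $\mathcal X\subseteq\el$ we have (cf.\ \cite[Proposition 7]{BCW})
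\begin{equation}\label{e:bounds}
M=\bigwedge\mathcal X\iff M=\bigcap\mathcal X,\qquad
M=\bigvee\mathcal X\iff M^\perp=\Bigl(\bigcup\mathcal X\Bigr)^\perp.
\end{equation}
The first equivalence holds because $[x]$ is a lower bound of $\mathcal X$ in $\el$ for each $x\in\bigcap\mathcal X$. The second follows from the first, since $\perp$ is an order reversing involution of $\el$.

A function $s:\el\to[0,1]$ is a \emph{state} if $s(S)=1$ and $s(M\vee N)=s(M)+s(N)$ for all orthogonal $M,N\in\el$ that have a supremum in $\el$. Taking $M=N=\{0\}$ gives $s(\{0\})=0$. The o-continuous states form the set $(S,\el)_*$.

The case $\dim S=\aleph_0$ of the following statement is \cite[Theorem 16]{BCW}.

\begin{thm}[Main Theorem]\label{thm}
For a pre-Hilbert space logic $(S,\el)$, with $S$ of any orthogonal dimension, these conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $(\el,\tau_o(\el))$ is a Hausdorff space;
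\item $S$ is complete;
\item $(S,\el)_*\ne\emptyset$.
\end{enumerate}
\end{thm}

\section{Proof of Main Theorem}

Fix a pre-Hilbert space logic $(S,\el)$ and give $\el$ its order topology. Intervals of subspaces are taken in $\el$.

\subsection*{To show {\rm(i)}$\Rightarrow${\rm(ii)} and {\rm(iii)}$\Rightarrow${\rm(ii)}}

\begin{lem}\label{l:interval}
Let $S$ be incomplete, let $\U\subseteq\el$ be open and let $A\in\U$ be finite dimensional. For every $y\in S$ and $\varepsilon>0$ there are a finite set $E\subseteq A^\perp$ and a vector $x\in E^\perp$ such that
\[[A,E^\perp]\subseteq\U\qquad\text{and}\qquad\Vert x-y\Vert<\varepsilon.\]
\end{lem}
\begin{proof}
Adding to $y$ a small nonzero multiple of a vector of $H\setminus S$, we get $u\in H\setminus S$ with $\Vert u-y\Vert<\varepsilon$. Let $D:=\{d\in A^\perp:\langle d,u\rangle=0\}$, and let $E$ run through the finite subsets of $D$, directed by inclusion. By Proposition \ref{p:hyp} we have $\bigcap_E E^\perp=D^\perp=A$, so $E^\perp\downarrow A$. If each interval $[A,E^\perp]$ contained some $M_E\notin\U$, then $(M_E)$ would be a net in the closed set $\el\setminus\U$ that o-converges to $A\in\U$. Hence $[A,E^\perp]\subseteq\U$ for some finite $E\subseteq D$.

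Put $F:=\spn(E\cup\{y\})$ and $x:=P_Fu\in S$. Then $\langle x,e\rangle=\langle u,e\rangle=0$ for $e\in E$, and $\Vert x-y\Vert=\Vert P_F(u-y)\Vert<\varepsilon$.
\end{proof}

\begin{prop}\label{p:closure}
If $S$ is incomplete, then $S$ lies in the closure of each nonempty open set $\U\subseteq\el$.
\end{prop}
\begin{proof}
For $M\in\U$ the net $\ff(M)$ increases to $M$, so $\U$ has a finite dimensional member $A_1$. We define finite dimensional $A_1\subseteq A_2\subseteq\cdots$ in $\U$ with the help of a finite queue of vectors, which at first contains only $0$. At step $n$, let $y_n$ be the vector at the front of the queue. Lemma \ref{l:interval} gives a finite set $E_n\subseteq A_n^\perp$ and $x_n\in E_n^\perp$ with
\[[A_n,E_n^\perp]\subseteq\U\qquad\text{and}\qquad\Vert x_n-y_n\Vert<1/n.\]
Put $A_{n+1}:=A_n+[x_n]$; it lies in this interval, hence in $\U$. Then move $y_n$ to the back of the queue and append the vectors of $E_n$.

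Let $X:=\bigcup_n A_n$. The queue is always finite, so a vector that enters it equals $y_n$ for infinitely many $n$, and therefore lies in the norm closure of $X$. In particular, $X^\perp\subseteq E_n^\perp$ for every $n$. Consequently,
\[A_n+G\in[A_n,E_n^\perp]\subseteq\U\qquad\text{for all }(n,G)\in\N\times\ff(X^\perp).\]
These subspaces form an increasing net with union $X+X^\perp$. Since
\[(X+X^\perp)^\perp=X^\perp\cap X^{\perp\perp}=\{0\},\]
the net has supremum $S$ by \eqref{e:bounds}. So $S$ is in the closure of $\U$.
\end{proof}

By Proposition \ref{p:closure}, $S$ is complete as soon as the points $\{0\}$ and $S$ of $\el$ have disjoint open neighbourhoods. Under (i) they do, by definition. Under (iii), take $s\in(S,\el)_*$; since $s$ is continuous, $\{M:s(M)<1/2\}$ and $\{M:s(M)>1/2\}$ are such neighbourhoods.

\subsection*{To show {\rm(ii)}$\Rightarrow${\rm(iii)} and {\rm(ii)}$\Rightarrow${\rm(i)}}

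This is the usual argument with vector states, as in \cite{BCW}. Let $S$ be complete. For a unit vector $v\in S$ consider the isotone function
\[s_v(M):=\Vert P_Mv\Vert^2=1-\dist(v,M)^2\qquad(M\in\el).\]
By \eqref{e:bounds}, any supremum that exists in $\el$ is now the closed linear span. Hence $P_{M\vee N}=P_M+P_N$ whenever $M\perp N$ and $M\vee N$ exists, so $s_v$ is a state.

If $A_\gamma\uparrow M$, then $\bigcup_\gamma A_\gamma$ is dense in $M$, and so $s_v(A_\gamma)\uparrow s_v(M)$. If $B_\gamma\downarrow M$, then $B_\gamma^\perp\uparrow M^\perp$, and so $s_v(B_\gamma)=1-s_v(B_\gamma^\perp)\downarrow s_v(M)$. Being isotone, $s_v$ is therefore o-continuous, which proves (iii).

Finally, $s_v(M)=1$ if and only if $v\in M$. The continuous functions $s_v$ thus separate the points of $\el$, which proves (i). \qed

\section{Remarks}\label{s:remarks}

\begin{rem}
For $\dim S=\aleph_0$, Proposition \ref{p:closure} is obtained in \cite[Section 3]{BCW}, and the use of the vectors $P_Fu$ with $u\in H\setminus S$ also comes from there. That proof passes through two lemmas on cosets and decreasing nets of cosets, a characterization of incompleteness by nets of atoms, and the o-continuity of $M\mapsto M+F$ \cite[Lemmas 17 and 18, Propositions 19 and 11]{BCW}. Proposition \ref{p:hyp} and Lemma \ref{l:interval} replace all of these. The hyperplane determined by a vector of $H\setminus S$, and the squeezing argument that puts an interval inside an open set, are both standard devices.

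The implication (iii)$\Rightarrow$(ii) is proved in \cite{BCW} by restricting the state to the finite and cofinite dimensional subspaces, and showing that its unitary translates separate all of them. This requires a comparison of order topologies, an extension result for isometries, and chains of equidistant points on spheres \cite[Corollary 10, Propositions 5 and 22, Lemma 23]{BCW}. None of this is needed above, because it is enough to separate $\{0\}$ from $S$, and every state does so.
\end{rem}

\begin{rem}
If $\dim S=\aleph_0$, the queue and the subspaces $G$ can be omitted from the proof of Proposition \ref{p:closure}. Let $(y_n)$ list each vector of a maximal orthonormal system infinitely often; then $X^\perp=\{0\}$ and $A_n\uparrow S$. In higher dimensions a sequence of finite dimensional subspaces cannot increase to $S$, but the intervals $[A_n,E_n^\perp]$ leave room for all of $X^\perp$. This is why Theorem \ref{thm} answers \cite[Problem 25.i]{BCW} affirmatively without a transfinite construction.
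\end{rem}

\begin{rem}
The equivalence of (ii) and (iii) in every dimension also follows from a theorem of Dvure\v{c}enskij \cite{Dv}, which belongs to the line of work based on Gleason's theorem: $S$ is complete if it has a nonzero frame function, that is, a nonnegative function on the unit sphere with the same finite positive sum over every maximal orthonormal system. An o-continuous state $s$ provides the frame function $x\mapsto s([x])$.

The argument given here uses additivity only to get $s(\{0\})\ne s(S)$. In fact, if $S$ is incomplete, every continuous map $f$ from $\el$ to a Hausdorff space is constant. Otherwise $f(M)\neq f(S)$ for some $M$, so $M$ and $S$ have disjoint open neighbourhoods, contrary to Proposition \ref{p:closure}.
\end{rem}

\end{document}
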